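# Infrared Focusing of Yukawa Couplings in Asymptotically Non-Free Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

1. Introduction
2. Wave-Function Factors and Focusing Inequality
3. Is the Infrared Fixed Point Unique?
4. Rate of Convergence in ANF Theories
5. Infrared Structure of ESSM
6. Future Aspects

The one-coupling, one-loop focusing law in Bando's talk [1] is extended to arbitrary supersymmetric Yukawa sectors, to several gauge couplings, and to any loop order. For the model of that talk, the optimal suppression factor is the fifth root of the quoted one.

## 1 Introduction

The hope that heavy fermion masses are fixed by infrared dynamics goes back to Pendleton and Ross and to Hill [2]. For one Yukawa coupling and one gauge coupling, the ratio $R=\alpha_y/\alpha$ obeys at one loop [3,4]

$$
\frac{R-R^*}{R}=\xi\,\frac{R-R^*}{R}\bigg|_{M_G},\qquad \xi=\left(\frac{\alpha(\mu)}{\alpha(M_G)}\right)^{B},\qquad B=1-\frac cb . \tag{1}
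$$

Here $b$ is the gauge beta coefficient and $c$ multiplies the gauge term in the Yukawa beta function. Bando, Sato and Yoshioka [1,4] observed that $\xi$ is very small in asymptotically non-free (ANF) theories, where $b<0$. They found $\xi\sim10^{-6}$ in the MSSM with one vector-like family (ESSM), and proposed that strong convergence is a general property of ANF theories.

Less is known for many couplings. Skarke [5] showed that, for a simple gauge group, the one-loop flow of the ratios is a gradient flow. He asked whether its potential can have local minima of different depths, and whether the set of global minima is connected. Allanach and King [6] and Jack and Jones [7] studied linear stability at one loop, with diagonal anomalous dimensions and one gauge coupling. Ref. [6] leaves open the existence and uniqueness of stable fixed points, and asks for a measure of the error of a fixed-point prediction. Integrated one-loop forms were given in [8]. For the ESSM, Dermíšek and McGinnis [9] exhibited focusing in numerical multi-loop scans without flavour mixing.

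A second line of work comes from invariant theory. The anomalous dimension is, at leading order, a moment map for the flavour group [10]. For the exact gradient flow of a squared moment map, the following are known [11,12,13]: distances along an orbit do not grow, the limit is unique in each orbit and obeys a variational principle, and the minima form a connected set. We rederive these facts in the form we need. Our key estimate is of the self-concordant type used in optimization [14]. Exponential convergence of the exact gradient flow under additional hypotheses appears in [15].

The new results are the following.

- Eq. (1) survives in every supersymmetric theory as a nonlinear inequality with an explicit exponent. This supplies the error estimate asked for in [6] (section 2).
- In ANF theories the infrared limit exists at any loop order and depends only on the holomorphic class of the superpotential. The questions of [5,6] on uniqueness are settled for supersymmetric ANF theories, and uniqueness fails without supersymmetry (section 3).
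- Power-law convergence holds exactly under an algebraic condition. When the holomorphic class contains the fixed point, the one-loop focusing exponent remains valid at higher loops (section 4).

Section 5 applies them to the ESSM with complex Yukawa matrices, and section 6 lists what remains open.

## 2 Wave-Function Factors and Focusing Inequality

Take an $\mathcal N=1$ theory with gauge group $\prod_aG_a$, containing at most one $U(1)$, and $W=\frac16Y_{ijk}\Phi^i\Phi^j\Phi^k$. Indices run over all $N$ field components, and a factor $1/4\pi$ is absorbed in $g_a$ and $Y$.

Let $\mathcal G=\prod_rGL(n_r,\mathbb C)$ be the group of linear field redefinitions commuting with the gauge group and with any imposed global symmetry. Here $n_r$ is the multiplicity of the $r$-th irreducible representation. Its Lie algebra is $\mathfrak g$ and its unitary subgroup is $K$. It acts on the space $\mathcal Y$ of allowed tensors through all three indices, and $X\cdot Y$ is the infinitesimal action. Define

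$$
\langle Y,Y'\rangle=\tfrac16\bar Y_{ijk}Y'_{ijk},\qquad \|X\|^2=\mathrm{Tr}\,X^\dagger X,\qquad m(Y)_{ij}=\tfrac12Y_{ikl}\bar Y_{jkl},
$$

so that

$$
\mathrm{Tr}\,X\,m(Y)=\langle Y,X\cdot Y\rangle,\qquad \mathrm{Tr}\,m(Y)=3\|Y\|^2. \tag{2}
$$

With $t=\ln(\Lambda/\mu)$, which grows toward the infrared, the RG equations are [16]

$$
\frac{dY}{dt}=-\gamma\cdot Y,\qquad \gamma=m(Y)-2\sum_ag_a^2C_a+\gamma_h,\qquad \frac{dg_a^2}{dt}=2b_ag_a^4(1+f_a). \tag{3}
$$

The $C_a$ are the Casimir operators, and $\gamma_h\in\mathfrak g$ and $f_a$ are the higher-loop terms. Put $\epsilon=\sum g_a^2+\|Y\|^2$. We use only the following properties of these terms:

- they are covariant under $K$;
- $f_a=O(\epsilon)$ and $\gamma_h=O(\epsilon^2)$;
- a derivative in $g_a^2$ or $Y$ lowers these orders by at most $\epsilon$ or $\epsilon^{1/2}$, respectively.

Every finite-order truncation in a mass-independent supersymmetric scheme has these properties. This is what we mean by "at any loop order".

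Since $\gamma\in\mathfrak g$, a trajectory never leaves its orbit $\mathcal GY$. We call the orbit the **texture**. For a single Yukawa matrix, the texture is just the rank.

It is convenient to study the more general equation

$$
\frac{dy}{ds}=-\tfrac12\big(m(y)-\lambda(s)+r(s)\big)\cdot y, \tag{4}
$$

where $\lambda$ is a real multiple of the identity on each flavour block and $r\in\mathfrak g$. Eq. (3) is the case $y=Y$, $s=2t$, $\lambda=2\sum g_a^2C_a$, $r=\gamma_h$.

Write $h\in\mathcal G$ as $h=ke^X$, with $k\in K$ and $X$ Hermitian. If $dh/ds=V_Lh+hV_R$, differentiating $\|X\|^2=\frac14\mathrm{Tr}(\ln h^\dagger h)^2$ gives

$$
\frac{d}{ds}\|X\|^2=2\,\mathrm{Re}\,\mathrm{Tr}\,X\,(k^\dagger V_Lk+V_R). \tag{5}
$$

Let $y_1,y_2$ be nonzero solutions of (4) with the same texture and the same $\lambda$, and with remainders $r_1,r_2$. Put $\Gamma_j=m(y_j)-\lambda+r_j$. The relation $y_2=hy_1$ is preserved if $V_L=-\Gamma_2/2$ and $V_R=\Gamma_1/2$. The gauge term $\lambda$ then cancels in (5), leaving

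$$
\frac{d}{ds}\|X\|^2=-\Psi-\mathrm{Re}\,\mathrm{Tr}\,X\,\delta r,\qquad \delta r=k^\dagger r_2k-r_1, \tag{6}
$$

where $\Psi=\mathrm{Tr}\,X\,[m(e^Xy_1)-m(y_1)]$. Decompose $y_1=\sum_wy_w$ with $X\cdot y_w=wy_w$. By (2),

$$
\Psi=\sum_ww\,(e^{2w}-1)\,\|y_w\|^2\ \ge0 . \tag{7}
$$

We now introduce three quantities.

- The distance $d(y_1,y_2)$ is the least $\|X\|$ with $y_2=ke^Xy_1$.
- The constant $\rho\le3$ is the largest $|w|$ for Hermitian $X$ with $\|X\|=1$. It may be computed on any $\mathcal G$-invariant subspace containing the texture.
- The rate $\kappa(y)$ is the minimum of $\|X\cdot y\|^2$ over Hermitian $X$ with $\|X\|=1$ that are orthogonal to the stabilizer $\mathfrak g_y=\{S\in\mathfrak g:S\cdot y=0\}$.

The last set is nonempty, since it contains $m(y)/\|m(y)\|$. Also $\kappa>0$, since $X\cdot y=0$ would make $X$ orthogonal to itself.

At a given $s$, choose $h$ to realize the distance. Replacing $h$ by $he^{uS}$ with $S\in\mathfrak g_{y_1}$ cannot lower $\|X\|$, so (5) gives $X\perp\mathfrak g_{y_1}$. Hence $\sum w^2\|y_w\|^2\ge\kappa(y_1)d^2$. The function $(e^{2w}-1)/w$ is increasing and $w\ge-\rho d$. Therefore

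$$
\Psi\ge\kappa(y_1)\,d\,\frac{1-e^{-2\rho d}}{\rho}.
$$

By (5), $d$ is locally Lipschitz in $s$. Its right derivative is at most that of $\|X\|$ when $h$ is evolved from the minimizer. So (6) gives, almost everywhere,

$$
\frac{d}{ds}\,d\le-\kappa(y_1)\frac{1-e^{-2\rho d}}{2\rho}+\frac12\|\delta r\| .
$$

This inequality is linear in the variable $\Delta=e^{2\rho d}-1$.

**Result 1.** *Any two trajectories with the same texture satisfy*

$$
\frac{d\Delta}{ds}\le-\kappa(y_1)\,\Delta+\rho\,\|\delta r\|\,(1+\Delta). \tag{8}
$$

*For one-loop anomalous dimensions, with arbitrary common functions $g_a(\mu)$,*

$$
\Delta(\mu)\le\xi\,\Delta(M_G),\qquad \xi=\exp\Big(-2\int_\mu^{M_G}\kappa(Y_1)\,\frac{d\mu'}{\mu'}\Big). \tag{9}
$$

The initial deviation need not be small, and the $b_a$ may have either sign. One reference trajectory thus controls all others of its texture.

The variable $\Delta$ bounds physical quantities. For a single Higgs multiplet, $e^X$ acts on a Yukawa matrix by left and right multiplication, which changes each singular value by a factor between $e^{-\rho d}$ and $e^{\rho d}$. The squared singular values on the two trajectories therefore agree within a factor $1+\Delta$.

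For one coupling, take $y_1$ on the fixed line. Then $\Delta=(R^*-R)/R$ for $R<R^*$, every step above is an equality, and (9) is exactly (1).

The exponent is also optimal at any fixed point $y_*$ where $m(y_*)$ is a multiple of the identity on each block. There (2) gives

$$
\|S\cdot y_*\|^2-\|S^\dagger\cdot y_*\|^2=\mathrm{Tr}\,[S^\dagger,S]\,m(y_*)=0,
$$

so the stabilizer is closed under the adjoint. Hence $\kappa$ is the least nonzero eigenvalue of the operator $H$ on Hermitian matrices defined by

$$
\mathrm{Tr}\,X'H(X)=\mathrm{Re}\,\langle X'\cdot y_*,X\cdot y_*\rangle . \tag{10}
$$

Linearizing (4) with $r=0$ and $\delta y=X\cdot y_*$ gives $dX/ds=-H(X)$. Some small deviation therefore decays exactly at the rate $\kappa$.

## 3 Is the Infrared Fixed Point Unique?

From now on all $b_a<0$ and all $g_a\neq0$. By (2), $\|m\|^2\ge9\|Y\|^4/N$, so

$$
\frac{d}{dt}\|Y\|^2\le-\frac{18}{N}\|Y\|^4+c_1\|Y\|^2\sum_ag_a^2+O(\epsilon^3).
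$$

For a large enough constant $\omega$, the sum $E=\|Y\|^2+\omega\sum g_a^2$ obeys $dE/dt\le-c_2E^2$ when $\epsilon$ is small. We assume that the trajectory enters this region. At one loop the region is the whole coupling space.

It follows that $\epsilon=O(1/t)$. Integrating the equation for $g_a^{-2}$ then gives $2tg_a^2=|b_a|^{-1}+O(\ln t/t)$. In the variables

$$
y=\sqrt{2t}\,Y,\qquad s=\ln t,
$$

$y$ is bounded, has the same texture as $Y$, and satisfies (4) with

$$
\lambda=\frac13+\sum_a\frac{2C_a}{|b_a|},\qquad r=2t\gamma_h-2\sum_a\Big(2tg_a^2-\frac1{|b_a|}\Big)C_a=O(se^{-s}). \tag{11}
$$

We call the case $r=0$ the **reduced flow**. It is the exact one-loop flow when all gauge fields obey the compositeness condition $g_a^{-2}(\Lambda)=0$ of [1] at a common scale.

Put $\Gamma(y)=m(y)-\lambda$ and $A=\frac14\|\Gamma\|^2$. The reduced flow is $dy/ds=-\frac12\nabla A$, and $A$ grows at infinity. By Łojasiewicz's theorem, a bounded gradient trajectory of a real analytic function converges (see [17]). So each reduced trajectory tends to a fixed point $y_*$, at which $\Gamma_*\cdot y_*=0$ with $\Gamma_*=\Gamma(y_*)$.

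Now let $y_1,y_2$ be bounded solutions with the same texture and with bounded, integrable remainders. Evolve $h$ as in section 2. By (6), $X$ stays bounded and $\int^\infty\Psi\,ds<\infty$. Since $h$ and $y_1$ move with bounded speed in compact sets, $\Psi$ is Lipschitz in $s$, and hence $\Psi\to0$. By (7),

$$
\|k^\dagger y_2-y_1\|^2=\sum_w(e^w-1)^2\|y_w\|^2\le C\,\Psi\to0 . \tag{12}
$$

Choosing for $y_1$ a reduced trajectory, we obtain:

**Result 2.** *At any loop order, $y$ converges modulo $K$ to a fixed point $y_*$ of the reduced flow. Up to $K$, the limit depends only on the texture. It is independent of the initial values within the texture, of the initial gauge couplings, and of all higher-loop terms.*

The anomalous dimensions at the limit can be found without solving the flow. Call a Hermitian $\eta\in\mathfrak g$ **admissible** for $Y$ if, in an eigenbasis of $\eta$,

$$
\eta_i+\eta_j+\eta_k\ge0\quad\text{whenever}\quad Y_{ijk}\ne0 .
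$$

We show that $\Gamma_*$ minimizes $\|\eta+\lambda\|$ among admissible matrices, following the moment-weight argument of [11,12,13].

First we give a lower bound. By Gram–Schmidt, any $h$ equals $kp$, with $p$ triangular in the ordered eigenbasis of $\eta$. Such a $p$ does not lower the weights $\eta_i+\eta_j+\eta_k$, so $k\eta k^\dagger$ is admissible for $hY$. Since $K$ is compact, some conjugate $\eta'$ of $\eta$ is admissible for $y_*$. Eq. (2) gives

$$
\mathrm{Tr}\,\eta'(\Gamma_*+\lambda)\ge0,\qquad \mathrm{Tr}\,\Gamma_*(\Gamma_*+\lambda)=0,
$$

and therefore

$$
\|\eta+\lambda\|^2-\|\Gamma_*+\lambda\|^2\ge\|\eta'-\Gamma_*\|^2 . \tag{13}
$$

Next we show that the bound is attained. Write the reduced trajectory starting at $Y$ as $h(s)Y$, with $dh/ds=-\Gamma h/2$ and $h=ke^X$. Eq. (5) gives $\|X\|\le\frac s2\|\Gamma_*\|+o(s)$. Taking determinants in each block gives

$$
\frac d{ds}\mathrm{Tr}\,\lambda X=-\tfrac12\mathrm{Tr}\,\lambda\Gamma\ \to\ \tfrac12\|\Gamma_*\|^2 .
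$$

Any limit point $\eta$ of $-2X/s$ thus has $\|\eta\|\le\|\Gamma_*\|$ and $\mathrm{Tr}\,\eta\lambda=-\|\Gamma_*\|^2$. So $\|\eta+\lambda\|\le\|\Gamma_*+\lambda\|$. This $\eta$ is admissible: a component of $Y$ with negative weight would, by continuity of spectral projections, make $\|e^XY\|$ unbounded.

Since $2t\gamma=\Gamma+\frac13+r$, we arrive at:

**Result 3.** *At any loop order and up to flavour rotations, $\hat\gamma=\lim2t\gamma$ is the unique solution of*

$$
\text{minimize }\ \mathrm{Tr}\Big(\hat\gamma+\sum_a\frac{2C_a}{|b_a|}\Big)^2\quad\text{subject to}\quad \hat\gamma_i+\hat\gamma_j+\hat\gamma_k\ge1\ \text{ whenever }Y_{ijk}\neq0, \tag{14}
$$

*where the constraint is read in an eigenbasis of $\hat\gamma$.*

The matrix $-\lambda$ is negative definite, so it is not admissible for any $Y\ne0$. Every nonzero superpotential therefore flows to a nontrivial fixed point.

In the eigenbasis of the minimizer, (14) is one of finitely many strictly convex quadratic programs. Hence only finitely many $\Gamma_*$ occur up to conjugation. Their eigenvalues are rational if the $U(1)$ charges are commensurate.

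We can now compare different textures. For each $\Gamma_*$ in the finite list, consider the set of $Y$ for which some conjugate of $\Gamma_*$ is admissible. Admissibility is a closed algebraic condition on $Y$ and on the flag of eigenspaces. Flag varieties are projective, so this set is a closed algebraic subset of $\mathcal Y$. Let $\mathcal Z$ be the union of those sets that are not all of $\mathcal Y$. Its complement is dense and connected.

If $Y\notin\mathcal Z$, a conjugate of $\Gamma_*(Y)$ is admissible for every tensor. By (13), all such $Y$ have conjugate $\Gamma_*$, and they maximize

$$
\|\Gamma_*+\lambda\|^2=\|\lambda\|^2-4A(y_*).
$$

They therefore flow to absolute minima of $A$.

For an analytic potential, the Lyapunov-stable fixed points are exactly the local minima [18]. Points outside $\mathcal Z$ that are close to a local minimum stay close to it and flow to an absolute minimum. So every local minimum is absolute.

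Finally, suppose that the set of minima split into two disjoint compact parts. A small sublevel set of $A$ would split with it. The two basins would be disjoint nonempty open sets covering $\mathcal Y\setminus\mathcal Z$, which is impossible.

**Result 4.** *In a supersymmetric ANF theory, the stable fixed points of the reduced flow form one nonempty connected set, with a single spectrum $\hat\gamma$. At any loop order, this set attracts every texture outside a proper algebraic subset. If $\mathcal G$ has a dense orbit, the set is a single point modulo $K$.*

Supersymmetry is essential here. Take a non-supersymmetric $SO(10)$ theory with one real scalar $\mathbf{10}$. Its Weyl fermions are one $\mathbf{16}$, one $\mathbf{144}$ in the congruency class of $\overline{\mathbf{16}}$, and five $\mathbf{45}$'s. The centre of the group allows only the couplings $\mathbf{16\cdot16\cdot10}$ and $\mathbf{144\cdot144\cdot10}$, and each occurs once.

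For the ratios $y^\alpha=Y^\alpha/g$ in the sector of dimension $n_i$, define $z_i$ and $v_i$ by

$$
\mathrm{Tr}\,y^{\alpha\dagger}y^\beta=z_i\delta^{\alpha\beta},\qquad y^\beta y^{\alpha\dagger}y^\beta=v_i\,y^\alpha y^{\beta\dagger}y^\beta .
$$

The one-loop equations (9)–(12) of [5] give $dg^2/d\ln\mu=43g^4$ and

$$
\frac{dz_1}{dt}=2g^2z_1(c_1-a_1z_1-z_2),\qquad \frac{dz_2}{dt}=2g^2z_2(c_2-z_1-a_2z_2),
$$

with $a_i=1+10(1+2v_i)/n_i$ and $c_i=6C_i+43/2$. The Casimirs $45/8$ and $85/8$ give $c_2/c_1=341/221$. The Clifford algebra gives $v_1=-4/5$, so $a_1=5/8$. The Cauchy–Schwarz inequality gives $|v_2|\le1$, so $0<a_2\le29/24$.

Since $a_2<c_2/c_1<1/a_1$, both $(c_1/a_1,0)$ and $(0,c_2/a_2)$ are stable. Their depths in Skarke's potential are proportional to $c_1^2/a_1=1.6\,c_1^2$ and $c_2^2/a_2>1.9\,c_1^2$. Local minima of different depths thus do occur without supersymmetry.

## 4 Rate of Convergence in ANF Theories

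This section determines when the convergence is a power law, as it is in (1). Call a texture **regular** if it contains a tensor $y_*+y_+$, where $y_*$ is a fixed point and $y_+$ is a sum, possibly zero, of eigenvectors of $\Gamma_*$ with positive eigenvalues.

For such a texture, the curve

$$
z(s)=e^{-s\Gamma_*/2}(y_*+y_+)
$$

solves (4) with the exponentially small remainder $r=\Gamma_*-\Gamma(z)$. By (12), the limit of the texture is then $y_*$. Let $\delta(s)$ be the Euclidean distance from $y(s)$ to the $K$-orbit of its limit.

**Result 5.** *At any loop order, $\delta=O(\alpha^\theta)$ for some $\theta>0$ if and only if the texture is regular. Otherwise $\delta$ is not even $O(|\ln\alpha|^{-3})$.*

Here $\alpha\propto e^{-s}$ asymptotically, for any of the gauge couplings. Below, $\theta>0$ may decrease from line to line.

To see necessity, suppose $\delta=O(s^{-3})$. Then $dy/ds=O(s^{-3})$, so $y=y_*+O(s^{-2})$ for a fixed point $y_*$, and $\Gamma(y)+r-\Gamma_*$ is integrable. Levinson's theorem [19] states that a linear system $dh/ds=(M+P(s))h$, with $M$ constant Hermitian and $P$ integrable, has a fundamental solution $(1+o(1))e^{sM}$. Applying it in each flavour block gives

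$$
y(s)=(1+o(1))\,e^{-s\Gamma_*/2}\,v
$$

for some $v$ in the texture. Thus $e^{-s\Gamma_*/2}v\to y_*$, which forces $v=y_*+y_+$.

For sufficiency, compare $y$ with $z$. By (6), $y=ke^Xz$ with $X$ bounded. So $y(s)$ lies within $O(e^{-\theta s})$ of $p=ke^Xy_*$, and $d(y_*,p)$ is bounded.

On this bounded part of the orbit $\mathcal Gy_*$, the distance $d(y_*,p)$ is comparable to the Euclidean distance from $p$ to $Ky_*$. Indeed, $\mathcal G/\mathcal G_{y_*}\to\mathcal Y$ is an injective immersion, and hence is bi-Lipschitz on compact sets. By (8), the reduced flow over a time $T$ multiplies the Euclidean distance by at most $Ce^{-\kappa(y_*)T}$.

Fix $T$ so that this factor is $1/2$. Over this time, the true trajectory differs from the reduced trajectory of $p$ by $O(e^{-\theta s})$. Hence

$$
\delta(s+T)\le\tfrac12\delta(s)+O(e^{-\theta s}),
$$

and $\delta$ decays exponentially in $s$. This proves Result 5.

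The possibility of logarithmic convergence was noted in [5], and it occurs already with two couplings. Take supersymmetric QED with one flavour, three singlets, and

$$
W=Y_1S\Phi\bar\Phi+Y_2SN_1N_2 .
$$

With $x_i=2t|Y_i|^2$, and up to terms $O(se^{-s})$,

$$
\frac{d\ln x_1}{ds}=3-3x_1-x_2,\qquad \frac{d\ln x_2}{ds}=1-x_1-3x_2 .
$$

If both couplings are nonzero, the limit is $(1,0)$, because $x_1$ grows near the other two fixed points. The combination $q=x_1^{1/3}/x_2$ obeys $dq/ds=\frac83x_1^{1/3}+O(se^{-s})\,q$. Since $|b|=2$,

$$
\frac{|Y_2|^2}{g^2}\sim\frac{3}{4\ln\ln(\Lambda/\mu)}
$$

at any loop order. Strong convergence is therefore not a property of every ANF theory.

Higher loops displace a trajectory from $y_*$ by terms that can be much larger than $\alpha^\kappa$. These displacements, however, are common to all initial Yukawa couplings.

**Result 6.** *Suppose that the texture contains its fixed point $y_*\neq0$, and put $\kappa_*=\kappa(y_*)$. Let two solutions of (3) with this texture have the same Landau scales, in the sense that $u_a=g_{a,2}^{-2}-g_{a,1}^{-2}\to0$. Then, at any loop order,*

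$$
\Delta=O(\alpha^{\kappa_*}). \tag{15}
$$

To see this, apply (8) first to the pair $(y_*,y_1)$. It gives $y_1=ke^Xy_*$ with $X=O(e^{-\theta s})$. The stabilizer of $e^Xy_*$ is $e^X\mathfrak g_{y_*}e^{-X}$. A unit Hermitian matrix orthogonal to it is within $O(\|X\|)$ of one orthogonal to $\mathfrak g_{y_*}$. Hence $\kappa(y_1)\ge\kappa_*-O(e^{-\theta s})$, and (8) for the pair $(y_1,y_2)$ gives $\Delta=O(e^{-\theta s})$.

After a flavour rotation, $y_2-y_1=O(\Delta)$, while $g_{a,2}^2-g_{a,1}^2=O(|u|/t^2)$. The derivative bounds on $f_a$ and $\gamma_h$ yield

$$
\frac{du}{ds}=O(\Delta+e^{-s}|u|),\qquad \delta r=O\big(e^{-s}(\Delta+|u|)\big).
$$

Since $u(\infty)=0$, the first relation implies $|u|\le C\int_s^\infty\Delta\,ds'$ for large $s$. Then (8) becomes

$$
\frac{d\Delta}{ds}\le-\big(\kappa_*-Ce^{-\theta s}\big)\Delta+Ce^{-s}\int_s^\infty\Delta\,ds' .
$$

If $\Delta=O(e^{-\nu s})$ with $0<\nu<\kappa_*$, Gronwall's lemma improves $\nu$ to $\min(\nu+\frac12,\kappa_*)$. Finitely many steps give (15).

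## 5 Infrared Structure of ESSM

The ESSM has four families, one mirror family, two Higgs doublets, and $-b_a=(53/5,\,5,\,1)$. With matter parity, its Yukawa couplings are complex $4\times4$ matrices $Y_u,Y_d,Y_e$ and three mirror couplings. The sums of $\lambda$ over the three legs are

$$
B_u=\frac{1859}{265},\qquad B_d=\frac{1849}{265},\qquad B_e=\frac{469}{265}.
$$

Since $|b_3|=1$, the squared singular values $x$ of $y_*$ are the limits of $\alpha_y/\alpha_3$.

Let us first set the mirror couplings to zero, as in [1], and assume $Y_d\neq0$. The quark texture is fixed by the column spaces of $Y_u$ and $Y_d$. Let their intersection have dimension $p$, and let the ranks be $p+q_u$ and $p+q_d$. In normal form, $p$ doublets have both couplings $x_u,x_d$. A further $q_u$ doublets have only an up coupling $x_u'$, and $q_d$ have only a down coupling $x_d'$.

Put $T_f=3(px_f+q_fx_f')$ and $a_f=B_f-T_f$ for $f=u,d$. With vanishing lepton couplings, the fixed-point conditions are

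$$
3x_u+x_d=3x_u'=a_u,\qquad x_u+3x_d=3x_d'=a_d .
$$

Their solution is

$$
x_u=\frac{3a_u-a_d}{8},\qquad x_d=\frac{3a_d-a_u}{8},\qquad x_f'=\frac{a_f}{3},
$$

$$
\begin{pmatrix}8+8q_u+9p&-3p\\-3p&8+8q_d+9p\end{pmatrix}\begin{pmatrix}a_u\\a_d\end{pmatrix}=8\begin{pmatrix}B_u\\B_d\end{pmatrix}. \tag{16}
$$

Both $a_f$ are positive. If $p\ge1$, then $q_f\le3$. Since $1<B_u/B_d<1.01$, the ratios $a_u/a_d$ and $a_d/a_u$ are then below $1.01\times44/20<3$. So all the $x$'s that occur are positive.

Every component of $Y_e$ has $\Gamma_*$-eigenvalue $T_d-B_e$. If $q_d\ge1$, then $T_d\ge a_d$. If $q_d=0$, then $a_u\le1.01\,a_d$, so $T_d\ge3x_d\ge3a_d/5$. In both cases $T_d\ge3B_d/8>B_e$.

All these textures are therefore regular. At any loop order, the quark ratios converge to (16) as a power of $\alpha_3$, and the lepton ratios tend to zero.

In the full coupling space there is a dense orbit, with all matrices invertible and all mirror couplings nonzero. With mirror quark couplings $\bar x_u,\bar x_d$, the conditions are

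$$
15x_u+x_d+3\bar x_d=6\bar x_u+\bar x_d+12x_d=B_u,
$$

together with the same equations for $u\leftrightarrow d$. They give

$$
x_{u,d}=\frac{1854}{5035}\pm\frac4{901},\qquad \bar x_{u,d}=\frac{1854}{5035}\pm\frac{13}{901}. \tag{17}
$$

Both Higgs entries of $m$ exceed $5>B_e$, so all lepton couplings again belong to $y_+$. By Result 4, (17) is the only stable fixed point of the ESSM, up to flavour rotations.

| Texture $(p,q_u,q_d)$ | Up-type ratio | Down-type ratio |
|---|---|---|
| $(1,0,0)$ | 1.003 | 0.996 |
| $(2,0,0)$ | 0.702 | 0.697 |
| $(0,2,2)$ | 0.779 | 0.775 |
| $(4,0,0)$ | 0.439 | 0.436 |
| Generic, Eq. (17) | 0.373 | 0.364 |

The second row is the fixed point of [1,4]. It attracts every complex pair of rank-two matrices with a common column space, but it is unstable in the full theory. The dependence of the limit on the number of large couplings was noted in [9] for common boundary conditions.

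The running stops when the extra family decouples, so in practice the important quantity is $\xi$. Keep the two heavy quark families, with arbitrary invertible $2\times2$ matrices $Y_u,Y_d$, and set $Y_e=0$. Lepton couplings would enter (8) through $r$.

The fields $Q,U^c,D^c,H_u,H_d$ have dimensions $6,3,3,2,2$, so $\rho^2=\frac16+\frac13+\frac12=1$. Take the reference trajectory $y_f=\sqrt{x_f}\,\mathbf 1$. Then

$$
X\cdot y=\Big(\sqrt{x_u}\,(X_Q+X_U^T+X_{H_u}),\ \sqrt{x_d}\,(X_Q+X_D^T+X_{H_d})\Big),
$$

where each matrix has weight 6 in the norm. The nonzero eigenvalues of $H$ in (10) are those of this map times its adjoint. On the traceless parts and on the trace parts, that product is, respectively,

$$
\begin{pmatrix}3x_u&\sqrt{x_ux_d}\\ \sqrt{x_ux_d}&3x_d\end{pmatrix},\qquad \begin{pmatrix}9x_u&\sqrt{x_ux_d}\\ \sqrt{x_ux_d}&9x_d\end{pmatrix}.
$$

Hence

$$
\kappa=\tfrac32(x_u+x_d)-\tfrac12\sqrt{9(x_u-x_d)^2+4x_ux_d}. \tag{18}
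$$

At the fixed point $\kappa_*\simeq1.40$, and by Result 6 this exponent is valid at any loop order.

If the hypercharge difference between up and down quarks is neglected, $x_u=x_d=x$ is a solution for any gauge running. The flavour-symmetric deviation then decays at the rate $10x$, while $\kappa=2x$. Let $\xi_0=\exp(-\int10x\,ds)$, which on the fixed line is the factor in (1). With one-loop anomalous dimensions, Result 1 gives

$$
\Delta(\mu)\le\xi_0^{1/5}\,\Delta(M_G) \tag{19}
$$

for all invertible initial matrices, and the power $1/5$ cannot be increased.

In the approximation of [1], the exponent $19/3$ thus becomes $19/15$, and the quoted $\xi_0\sim10^{-6}$ corresponds to $\xi\sim0.06$. The slow mode shifts the top coupling at first order. It is absent in [1,4] because the third and fourth families are given equal couplings at $M_G$.

## 6 Future Aspects

All statements above are perturbative. They do not describe the strongly coupled region near the compositeness scale. Result 2 does show that the limiting ratios depend on that region only through the texture it hands to the low-energy theory.

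Three problems remain. First, for irregular textures we have given the limit and excluded power-law convergence, but we have not found the general rate. Related flows on quivers produce iterated logarithms [20]. Second, a precision prediction of $m_t$ requires threshold corrections and numerical values for the source term in (8), which we have not computed. Third, the $SO(10)$ example shows that non-supersymmetric theories can have several attractors, and a criterion for uniqueness there is still lacking.
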